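# Restricted value sets of polynomials: a proof of Sun's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f=a_1x_1^k+\dots+a_nx_n^k+g$ be a polynomial over a field, with all $a_i\ne0$ and $\deg g<k$. For $n\le k$, Z.-W. Sun bounded from below the number of values of $f$ at points with distinct coordinates. For $n>k$ he conjectured an extension of the Erdős–Heilbronn bound. We extend his theorem to all $n$ and $k$. We also prove his conjecture in every characteristic and determine all exceptions to its original form.

## 1. Introduction

Let $F$ be a field of characteristic $p$, where we put $p=\infty$ in characteristic zero. Let
$$f=a_1x_1^k+\dots+a_nx_n^k+g(x_1,\dots,x_n),\qquad a_i\in F\setminus\{0\},\quad \deg g<k.$$
For finite sets $A_1,\dots,A_n\subseteq F$ with $|A_i|\ge i$, put
$$V=\{f(x_1,\dots,x_n): x_i\in A_i,\ x_i\neq x_j \text{ for } i\ne j\}.$$

### Previous results

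Sun [7, Theorem 1.2] proved that, **if $n\le k$**,
$$|V|\ge\min\Big\{p,\ 1+\sum_i\Big\lfloor\frac{|A_i|-i}{k}\Big\rfloor\Big\}.\tag{1}$$
For $n>k$ and $A_1=\dots=A_n$ of size $m$, he conjectured that
$$|V|\ge\min\Big\{p-\delta,\ \frac{n(m-n)-st}{k}+1\Big\}.\tag{2}$$
Here $s,t$ are the least nonnegative residues of $n$ and $m-n$ modulo $k$. Also $\delta=1$ if $n=2$ and $a_1=-a_2$, and $\delta=0$ otherwise. After counterexamples were found by W.-L. Zhang, the hypothesis $p\ne n+1$ was added in [8]. For $f=x_1+\dots+x_n$, (2) is the Erdős–Heilbronn bound, proved by Dias da Silva and Hamidoune [3]; see also [2].

The best previous results known to me are the following.

* Pan and Sun [6] proved (2), in a sharper form, when $a_1=\dots=a_n$.
* Sun and Zhao [8] proved (2) for $k=1$ when $p\ge n(3n-5)/2$, and for $k=1$, $n\le3$. For general $k$ and general sets, their Theorem 5.2 gives
$$|V|\ge\min\Big\{p-S,\ 1+\sum_i\Big\lfloor\frac{|A_i|-i}{k}\Big\rfloor-S\Big\},\qquad S=\sum_{i=1}^n\Big\lfloor\frac{i-1}{k}\Big\rfloor.\tag{3}$$
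* For $k=1$ and a single set of size $m$, Fehér and Nagy [4] proved $|V|\ge d+1$ provided $p>d$, where $d=n(m-n)+\#\{i<j:a_i\ne a_j\}$. They also obtained $p$ values when $n=m>3$, the coefficients are distinct, and $p\le\binom n2$.

### New results

Let $i^*$ be the largest integer $\le n$ that is congruent to $i$ modulo $k$. Put
$$q_i=\max\Big\{0,\Big\lfloor\frac{|A_i|-i^*}{k}\Big\rfloor\Big\},\qquad N=q_1+\dots+q_n.$$

**Theorem 1.** *For all $n$ and $k$,*
$$|V|\ge\min\{p-1,\ N+1\}.$$
*If $n\le k$, or if $q_i,q_j>0$ for some $i\not\equiv j\pmod k$, then $|V|\ge\min\{p,N+1\}$.*

For $n\le k$ this is (1). Since $\sum_i(i^*-i)/k=S$, the number $N+1$ is at least the second term in (3). Thus the loss $S\approx n^2/2k$ in the first term of (3) drops to at most $1$.

One cannot replace $i^*$ by $i$. Over $\mathbb Q$, the form $x_1+2x_2$ has only two restricted values on $\{0,1\}\times\{0,\frac12,1\}$.

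**Theorem 2.** *Suppose $|A_1|=\dots=|A_n|=m\ge n$. Then*
$$|V|\ge\min\{p,N+1\},\qquad N=\frac{n(m-n)-st}{k}+\max\{0,s+t-k\},$$
*unless $k=1$, $p$ is an odd prime, and one of the following holds:*

1. *$n=2$, $a_1=-a_2$ and $(p+3)/2\le m\le p$;*
2. *$n=p-1$, $m=p$, and $(a_1,\dots,a_n)$ is a permutation of $(c,\dots,c,2c)$ for some $c$.*

*In both exceptional cases $|V|\ge p-1$. In particular, Sun's conjecture (2) holds outside case 2, and hence whenever $p\ne n+1$.*

The value $N+1$ is attained over $\mathbb C$ for $n\ge k$ [7, Example 4.1]. Both exceptions are genuine. Take $g=0$ and $A_1=\dots=A_n\subseteq\mathbb F_p$. In case 1, $f=a_1(x_1-x_2)$. In case 2, $f=c(x_n-y)$, where $y$ is the unused element of $\mathbb F_p$ (compare [8, Example 1.1]). Each takes at most $p-1$ values.

Unequal coefficients give a stronger bound. For any vector $b\in F^m$, let
$$d(b)=\#\{i<j:b_i\neq b_j\}.$$
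Call $b$ *exceptional* if $p$ is an odd prime, $m\le p$, and one of the following holds:

* **(E1)** $b$ is a permutation of $(c+u,c-u,c,\dots,c)$ with $u\ne0$, and $2m-3\ge p$;
* **(E2)** $d(b)=p$, and $\sum_{j:\,b_j\ne b_i}(b_i-b_j)^{-1}=0$ for every $i$.

**Theorem 3.** *Suppose $|A_1|=\dots=|A_n|=m\ge n$, and let*
$$D=\#\{i<j:\ i\equiv j \ (\mathrm{mod}\ k),\ a_i\ne a_j\}.$$
*Then $|V|\ge\min\{p-1,N+D+1\}$. If $k=1$ and $(a_1,\dots,a_n,0,\dots,0)\in F^m$ is not exceptional, then $|V|\ge\min\{p,N+D+1\}$.*

This removes the hypothesis $p>d$ of Fehér and Nagy and extends their bound to all degrees. For $m=p$, the vectors (E1) also appear as the exceptions in a theorem of Gács, Héger, Nagy and Pálvölgyi [5].

We do not determine exactly when $p-1$ can be replaced by $p$ in Theorems 1 and 3.

**Method.** The reduction to $k=1$ uses the splitting into residue classes from [6]. The determinant $v(z)$ below appears, up to normalization, in [8]. Differentiating the Vandermonde polynomial with respect to the coefficients is an idea used in [4]. The new ingredients are the nonvanishing results Propositions A and B.

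The only external result needed is Alon's Combinatorial Nullstellensatz [1]: *if a monomial $\prod x_i^{z_i}$ of degree $\deg P$ has nonzero coefficient in $P$, and $|A_i|>z_i$ for all $i$, then $P$ does not vanish identically on $\prod A_i$.*

## 2. Reduction to linear forms

For $a\in F^n$, write $\ell=\sum a_ix_i$ and $\Delta=\prod_{i<j}(x_j-x_i)$. Let $\mathbf m=(m_1,\dots,m_n)$ consist of positive integers, and let $0\le e<p$. We say that $(a,\mathbf m)$ **reaches** $e$ if
$$\ell^e\Delta\notin(x_1^{m_1},\dots,x_n^{m_n}).$$
This property is preserved by decreasing $e$, increasing the $m_i$, or relabelling the indices. A subscript $I$ will denote restriction to the indices in $I$.

For $1\le r\le\min\{k,n\}$, call $I_r=\{i\le n:i\equiv r \pmod k\}$ a *block*, and put $n_r=|I_r|$.

**Lemma 1.** *Put $m_i=\lfloor(|A_i|-r)/k\rfloor+1$ for $i\in I_r$. Suppose that $(a_{I_r},\mathbf m_{I_r})$ reaches $e_r$ for each $r$, and that $e=\sum e_r<p$. Then $|V|\ge e+1$.*

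*Proof.* Put $y_i=x_i^k$. In $\Delta(x)(\sum a_ix_i^k)^e$, retain the monomials in which each $x_i$ has exponent congruent to $i-1$ modulo $k$. Expanding $\Delta$ as a determinant shows that their sum is
$$\Big(\sum_i a_iy_i\Big)^e\prod_r\Big(\Delta(y_{I_r})\prod_{i\in I_r}x_i^{r-1}\Big).$$
One component of this polynomial, homogeneous in the variables of each block, is
$$\frac{e!}{\prod_r e_r!}\prod_r\Big(\ell_{I_r}(y)^{e_r}\Delta(y_{I_r})\prod_{i\in I_r}x_i^{r-1}\Big).$$
By hypothesis, it contains a monomial in which each $x_i$, $i\in I_r$, has exponent at most $r-1+k(m_i-1)<|A_i|$.

If $|V|\le e$, this monomial occurs in the top-degree part of $\Delta f^{e-|V|}\prod_{c\in V}(f-c)$. That polynomial vanishes on $\prod A_i$, contradicting the Nullstellensatz. ∎

**Lemma 2.** *Let $\{1,\dots,n\}=I\sqcup J$, where $I=\{i_1<i_2<\cdots\}$ and $m_{i_t}\ge t$ for all $t$. If $(a_J,(m_j-|I|)_{j\in J})$ reaches $e$, then so does $(a,\mathbf m)$.*

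*Proof.* Every monomial of $\Delta$ has degree at least $\binom{|I|}2$ in the variables $x_I$. Hence the coefficient of $\prod_t x_{i_t}^{t-1}$ in $\ell^e\Delta$ is $\pm\ell_J^e\,\Delta(x_J)\prod_{j\in J}x_j^{|I|}$. ∎

For $z\in\mathbb Z^n$ with all $z_i<p$, define
$$L(z)=\sum_i z_i-\binom n2,\qquad v(z)=\det\Big(\frac{a_i^{z_i-j}}{(z_i-j)!}\Big)_{1\le i\le n,\ 0\le j<n}.$$
Entries with $z_i<j$ are zero. We call $L(z)$ the *level* of $z$.

If the $a_i$ are indeterminates over $\mathbb Q$, then $v(z)$ is the coefficient of $x^z$ in $\exp(\ell)\Delta$. Its denominators are invertible in $F$, so linear identities over $\mathbb Z[a_1,\dots,a_n]$ among these coefficients remain valid in $F$. In particular,
$$[x^z]\,\ell^e\Delta=e!\,v(z)\qquad\text{if } L(z)=e.\tag{4}$$

## 3. Sets of arbitrary sizes

**Proposition A.** *Suppose $a_i\neq0$ and $m_i\ge i$ for all $i$. Then $(a,\mathbf m)$ reaches every integer $e\ge 0$ with*
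$$e\le\sum_i\max\{0,m_i-n\}\quad\text{and}\quad e\le\max\{1,p-2\}.$$

The case $e=0$ is clear. Otherwise choose integers $0\le u_i\le\max\{0,m_i-n\}$ with sum $e$, and delete the indices with $u_i=0$ by Lemma 2. This leaves the remaining differences $m_i-n$ unchanged. We may therefore assume that
$$m_i=n+u_i,\qquad u_i\ge1,\qquad \sum u_i=e.$$
The case $n=1$ is now clear. So assume $2\le n\le e\le p-2$. Then $n<m_i\le e+1<p$.

Let $B=\prod_i\{0,\dots,m_i-1\}$. Call $z_i$ a *boundary coordinate* of $z\in B$ if $z_i=m_i-1$.

**Lemma 3.** *There is $z\in B$ with $v(z)\ne0$, with $L(z)\ge e$, and with at most one boundary coordinate.*

*Proof.* Put $b_i=1/a_i$. In the $n$-dimensional space $K=F[X]/(X^n)$, define
$$g_{i,t}=(1+b_iX)^{m_i-1-t}\qquad(0\le t\le n).$$
We call $t$ the *depth*. Let $z_i=m_i-1-t_i$. Rescaling rows and columns shows that $v(z)\neq0$ exactly when the vectors $g_{i,t_i}$ form a basis of $K$. Also $L(z)=e+\binom n2-\sum t_i$. So we need a basis $(g_{i,t_i})_i$ with total depth at most $\binom n2$ and at most one depth equal to zero.

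Suppose $n=2$ and both $(0,1)$ and $(1,0)$ fail. Then
$$(m_1-1)b_1=(m_2-2)b_2,\qquad (m_1-2)b_1=(m_2-1)b_2.$$
Hence $b_1=-b_2$, and $m_1+m_2-3=e+1$ vanishes in $F$. This is impossible.

Now let $n\ge3$. For $1\le r\le n$, let $K_r=\langle1,X,\dots,X^{r-1}\rangle$. The spaces
$$P_i(r)=\langle g_{i,0},\dots,g_{i,r-1}\rangle=(1+b_iX)^{m_i-r}K_r,$$
$$Q_i(r)=\langle g_{i,1},\dots,g_{i,r}\rangle=(1+b_iX)^{m_i-r-1}K_r$$
have dimension $r$. For $1\le r<n$, nonzero $b,b'$, and $1\le c,c'<p$, we have
$$(1+bX)^cK_r=(1+b'X)^{c'}K_r\ \Longrightarrow\ (b,c)=(b',c').\tag{5}$$
Indeed, the quotient $\rho$ of the two powers preserves $K_r$, so it has some degree $j<r$. If $j>0$, then $\rho X^{r-j}\notin K_r$. Thus $\rho=1$. Logarithmic differentiation modulo $X^2$ gives $cb=c'b'$ and $cb^2=c'b'^2$, proving (5).

Call $(b_i,m_i)$ the *type* of $i$. By (5), indices of different types have different spaces $P_i(r)$, and different spaces $Q_i(r)$, for each $1\le r<n$.

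*Case I: some $n-1$ indices, say $1,\dots,n-1$, have the same type.* Give them depths $0,\dots,n-2$, so that their vectors span $P_1(n-1)$. If $Q_n(n-1)\ne P_1(n-1)$, some depth $t_n\in[1,n-1]$ completes the basis.

Otherwise (5) gives $b_n=b_1$ and $m_n=m_1+1$. Take instead $t_n=0$ and $t_i=i$ for $i<n$. The vectors are then powers of $1+b_1X$ with distinct exponents in $[0,p)$. They are independent by the Vandermonde determinant.

*Case II: no $n-1$ indices have the same type.* We first claim that some three indices have independent vectors of depths $(0,1,1)$ or $(1,1,1)$.

Suppose not. If $j,l$ have different types, then $g_{j,1},g_{l,1}$ are independent, and therefore
$$P_i(2)=\langle g_{j,1},g_{l,1}\rangle\qquad\text{for every } i\notin\{j,l\}.$$
If $i,j,l$ have three different types, this gives $P_i(2)=\langle g_{i,1},g_{l,1}\rangle=P_j(2)$. If there are just two types, each occurs at least twice, and again two different types have the same $P_i(2)$. Both conclusions contradict (5). This proves the claim and settles $n=3$.

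Call a choice of depths for $r$ indices *good* if the vectors are independent, at most one depth is zero, and $\sum\max\{t_i,1\}\le\binom r2$. We have a good choice for $r=3$. Given one with $r\le n-2$ and span $W$, we extend it to a new index $j$ as follows.

* If $Q_j(r)\ne W$, give $j$ a suitable depth in $[1,r]$.
* If $Q_j(r)=W$, then $g_{j,0}\notin W$. If no depth is yet zero, give $j$ depth zero.
* Otherwise $Q_j(r)=W=W'\oplus\langle g_{i,0}\rangle$, where $i$ has depth zero and $W'$ is spanned by the other chosen vectors. Put $W''=W'\oplus\langle g_{j,0}\rangle$. If $Q_i(r)=W''$, then $P_i(r+1)=P_j(r+1)$. So $i,j$ have the same type and $g_{j,0}=g_{i,0}\in W$, a contradiction. Hence $Q_i(r)\ne W''$. Give $j$ depth zero and move $i$ to a suitable depth in $[1,r]$.

We arrive at a good choice for $n-1$ indices. If none of its depths is zero, complete the basis with a depth in $[0,n-1]$. If one is zero, its total depth is at most $\binom{n-1}2-1$, and we complete the basis with a depth in $[1,n]$. In both cases the total is at most $\binom n2$. ∎

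*Proof of Proposition A.* Let $\varepsilon_i$ be the $i$th unit vector, and put $T(z)=\sum z_i(z_i-1)$ and $\gamma=\sum_{j=0}^{n-1}j(j-1)$. For any integer $c$,
$$\sum x_i\partial_i\Delta=\binom n2\Delta,\qquad \sum x_i^2\partial_i^2\Delta=\gamma\Delta,\qquad \sum(x_i\partial_i^2-c\,\partial_i)\Delta=0.$$
The first two identities hold monomial by monomial. The last holds over $\mathbb Q$ because its left side is alternating of degree less than $\binom n2$.

Replace $\Delta$ by $\exp(\ell)\Delta$ and $\partial_i$ by $\partial_i-a_i$, and compare coefficients. For $z\in B$ we obtain
$$L(z)v(z)=\sum_j a_jv(z-\varepsilon_j),\tag{6}$$
$$(T(z)-\gamma)v(z)=\sum_j\big(2a_j(z_j-1)v(z-\varepsilon_j)-a_j^2v(z-2\varepsilon_j)\big),\tag{7}$$
$$\sum_j(z_j+1)(z_j-c)v(z+\varepsilon_j)=\sum_j\big(a_j(2z_j-c)v(z)-a_j^2v(z-\varepsilon_j)\big).\tag{8}$$
All coordinates occurring here are less than $p$, so these identities hold in $F$.

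Suppose that $\ell^e\Delta=0$ in $R=F[x]/(x_1^{m_1},\dots,x_n^{m_n})$. Let $E_L\in R$ be the degree-$L$ part of $\prod_i\sum_{j<m_i}(a_ix_i)^j/j!$. Then
$$LE_L=\ell E_{L-1},\qquad E_L\Delta=\sum_{z\in B,\ L(z)=L}v(z)x^z.$$
Thus $E_L$ is a multiple of $\ell^{L\bmod p}$, where $L\bmod\infty=L$. Consequently,
$$v \text{ vanishes on } B \text{ at every level } L\ge0 \text{ with } (L\bmod p)\ge e.\tag{9}$$

Choose $w$ of least level among the points satisfying Lemma 3. By (9), $L(w)>e$. Minimality then gives $v(w-\varepsilon_j)=0$ for all $j$. By (6), $p$ is finite and $L(w)$ is a positive multiple of $p$.

Since $e\le p-2$, (9) shows that $v$ vanishes on $B$ at levels $L(w)-1$ and $L(w)-2$. By (7), every $w'\in B$ with $L(w')=L(w)$ and $v(w')\neq0$ satisfies $T(w')=\gamma$ in $F$.

There is an index $i$ such that $w_i>0$ and $w_i-1$ is not a coordinate of $w$. Otherwise the $j$th smallest coordinate would be at most $j-1$ for every $j$, giving $L(w)\le0$.

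Put $z=w-\varepsilon_i$. Let $c$ be the boundary coordinate of $w$ if there is one, and any coordinate of $w$ otherwise. The right side of (8) vanishes. Consider the terms on its left side.

* The term $j=i$ is $w_i(w_i-1-c)v(w)$, which is nonzero.
* If $j\ne i$ and $w_j$ is the boundary coordinate, the term vanishes because $z_j=c$.
* For every other $j$, the point $z+\varepsilon_j$ lies in $B$ and has level $L(w)$. Moreover $T(z+\varepsilon_j)-T(w)=2(w_j-w_i+1)\ne0$ in $F$. Hence $v(z+\varepsilon_j)=0$.

Exactly one term is nonzero, a contradiction. ∎

*Proof of Theorem 1.* Use the numbers $m_i$ of Lemma 1. The $t$th element $i$ of $I_r$ satisfies $m_i\ge t$ and $m_i-n_r=\lfloor(|A_i|-i^*)/k\rfloor$. Put $N_r=\sum_{i\in I_r}q_i$.

By Proposition A, the block $I_r$ reaches $\min\{N_r,\max\{1,p-2\}\}$. These numbers have sum at least $\min\{N,p-2\}$. If two of the $N_r$ are positive, the sum is at least $\min\{N,p-1\}$. If $n\le k$, each block is a singleton and plainly reaches $\min\{N_r,p-1\}$. In each case, decrease the exponents to obtain the required sum and apply Lemma 1. ∎

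## 4. Sets of equal size

In this section $a\in F^m$ may have zero entries. We say that $a$ *reaches* $e$ if $(a,(m,\dots,m))$ does. By Lemma 2, $a$ reaches $e$ whenever one of its subsequences does.

**Proposition B.** *Every $a\in F^m$ reaches $\min\{d(a),p-2\}$. If $a$ is not exceptional, it reaches $\min\{d(a),p-1\}$.*

Write $[H]_r$ for the homogeneous part of degree $r$ of a power series $H$. Define
$$G(t)=\prod_{i<j,\ a_i\ne a_j}(1+\lambda_{ij}),\qquad \lambda_{ij}=\frac{t_i-t_j}{a_i-a_j}.$$
For $m\le p$ and $e<p$ we have the criterion
$$a\text{ reaches }e\iff[G]_{d(a)-e}\ne0.\tag{10}$$
To see this, expand each row of $\det\big((a_i+t_i)^{m-1-j}/(m-1-j)!\big)$ in powers of $t_i$. This gives
$$\pm\frac{\Delta(a+t)}{\prod_{j<m}j!}=\sum_{\alpha\in\{0,\dots,m-1\}^m}v(m-1-\alpha_1,\dots,m-1-\alpha_m)\prod_i\frac{t_i^{\alpha_i}}{\alpha_i!}.$$
By (4), $a$ reaches $e$ exactly when $[\Delta(a+t)]_{\binom m2-e}\ne0$. Now $\Delta(a+t)$ is $G$ times a nonzero homogeneous polynomial of degree $\binom m2-d(a)$. This proves (10).

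**Lemma 4.** *Suppose some value occurs at least twice in $a$, and exactly $h$ entries differ from it, where $3\le h<p$. Then $[G]_r\ne0$ for $2\le r\le h+1$.*

*Proof.* Since $G$ depends only on differences, we may assume that $a_1,\dots,a_h\neq0$ and all other entries are zero. Let $\sigma_i$ be the $i$th elementary symmetric polynomial, and put
$$C_i=\sigma_i\Big(\frac1{a_1+t_1},\dots,\frac1{a_h+t_h}\Big)\in F[[t_1,\dots,t_h]]\qquad(0\le i\le h).$$
Let $o_i$ be the order of vanishing of $C_i$ at $t=0$. Clearly $o_0=o_h=0$.

We claim that every $o_i\le1$. Put $\beta_j=1/a_j$, and let $\beta^{(j)}$ be $\beta$ with its $j$th entry deleted. Suppose $o_i\ge2$. This means that $\sigma_i(\beta)=0$ and $\sigma_{i-1}(\beta^{(j)})=0$ for all $j$. Then
$$\sigma_i(\beta^{(j)})=\sigma_i(\beta)-\beta_j\sigma_{i-1}(\beta^{(j)})=0,\qquad (i+1)\sigma_{i+1}(\beta)=\sum_j\beta_j\sigma_i(\beta^{(j)})=0.$$
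As $i+1\le h<p$, we get $o_{i+1}\ge2$. Iterating contradicts $o_h=0$, and the claim follows.

Set $t_{h+1}=X$, $t_{h+2}=Y$, and all later variables equal to zero. Then $G$ becomes
$$U\prod_{j=1}^h\Big(1-\frac X{a_j+t_j}\Big)\Big(1-\frac Y{a_j+t_j}\Big)=U\sum_{i,j=0}^h(-1)^{i+j}C_iC_jX^iY^j,$$
where $U\in F[t_1,\dots,t_h]$ has constant term $1$. Suppose $[G]_r=0$. Then
$$[UC_iC_j]_{r-i-j}=0\qquad(0\le i,j\le h,\ i+j\le r).\tag{11}$$
In particular $i+j+o_i+o_j\ne r$.

The pair $(i,j)=(0,r-1)$ gives $o_{r-1}=0$. The pair $(1,r-1)$ then gives $o_1=1$, so $r\ge3$. Next, $(1,r-3)$ gives $o_{r-3}=0$, and $(2,r-3)$ gives $o_2=0$.

Thus $W=UC_2C_{r-3}$ is a unit, and $Z=C_1/C_2$ is a power series with zero constant term. By (11), $[W]_1=0$ and $[WZ]_2=0$. Hence $[Z]_2=0$. From $C_1=ZC_2$ we obtain
$$\sum_{j=1}^h a_j^{-3}t_j^2=[C_1]_2=[Z]_1[C_2]_1.$$
The quadratic form on the left has rank $h\ge3$, and $p\neq2$. It cannot be a product of two linear forms. This is a contradiction. ∎

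*Proof of Proposition B.* Write $d=d(a)$. The case $d=0$ is clear. For $d\ge1$, the graph joining indices with unequal entries is connected, so $m\le d+1$. Thus if $d<p$, (10) and $[G]_0=1$ show that $a$ reaches $d$. This also settles $p=2$, by passing to two unequal entries.

Now let $p$ be an odd prime and $d\ge p$, and suppose that $a$ does not reach $p-1$. We show that $a$ is exceptional. By the previous paragraph,
$$\text{no subsequence } b \text{ of } a \text{ has } d(b)=p-1.\tag{12}$$
Let $\mu$ be the largest multiplicity of a value in $a$, and let $h=m-\mu$. Every entry differs from at least $h$ others, so $d\ge mh/2$.

*Case 1: $h\le2$.* If $a$ takes only two values, then $d=h\mu$, and deleting copies of the most frequent value contradicts (12). So, up to order,
$$a=(c+u,c+u',c,\dots,c)$$
with $u,u'$ distinct and nonzero, and $d=2m-3$. By (12), there are fewer than $p-1$ copies of $c$, so $m\le p$.

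The first $(p+3)/2$ entries have exactly $p$ unequal pairs. By (10), their polynomial $G$ has $[G]_1=0$. The coefficient of $t_3$ gives $1/u+1/u'=0$. So (E1) holds.

*Case 2: $h\ge3$ and $d=p$.* Then $m\le p$, and (10) gives $[G]_1=0$. This is (E2).

*Case 3: $h\ge3$ and $d>p$.* We derive a contradiction. Replace $a$ by a shortest subsequence satisfying these two inequalities.

If $p=3$, then (12) forces all entries to be distinct, and $m\ge4$. By Case 1, every three entries satisfy (E1), and hence have sum zero. This gives $a_3=a_4$, which is impossible. So $p\ge5$.

We claim that $d-h\le p$. Deleting an entry of largest multiplicity leaves $d-h$ unequal pairs. If $d-h>p$, minimality forces this deletion to reduce $h$ below $3$. That happens only if $h=3$ and two values have multiplicity $\mu$. The multiplicities are then $(3,3)$, $(2,2,1)$ or $(1,1,1,1)$, with $d-h=6,5,3$ respectively. Only $(3,3)$ with $p=5$ remains, and its subsequence with multiplicities $(2,2)$ violates (12). This proves the claim.

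Put $r=d-p+1$, so that $2\le r\le h+1$. Since $p\ge d-h\ge3(m-2)/2$, we have $m\le\lfloor2p/3\rfloor+2\le p$. Hence $[G]_r=0$ by (10). If $\mu\ge2$, this contradicts Lemma 4.

If $\mu=1$ (the case of distinct coefficients, also treated in [4]), then $\binom{m-1}2=d-h\le p$. As $p\ge5$ is prime, this inequality is strict, and $m<p$. Thus $r+1\le m<p$. Put $P(X)=\prod_j(X-a_j)$. The coefficient of $t_i^r$ in $G$ is
$$\frac{P^{(r+1)}(a_i)}{(r+1)!\,P'(a_i)}.$$
The polynomial $P^{(r+1)}$ is nonzero and has degree less than $m$. So one of these $m$ coefficients is nonzero, again a contradiction.

We have shown that $a$ is exceptional. It remains to show that it reaches $p-2$. Cases 1 and 2 each supply a subsequence of length at most $p$ with $p$ unequal pairs and $[G]_1=0$. For this subsequence,
$$[G]_2=-\tfrac12\sum\lambda_{ij}^2.$$
When $a_i\ne a_j$, the coefficient of $t_it_j$ is $(a_i-a_j)^{-2}\neq0$. By (10), the subsequence reaches $p-2$. ∎

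## 5. Proofs of Theorems 2 and 3

Suppose $|A_i|=m\ge n$ for all $i$. The numbers $m_i$ of Lemma 1 have a common value $M_r\ge n_r$ on the block $I_r$, and $N_r=n_r(M_r-n_r)$. Let $a^{(r)}\in F^{M_r}$ be $a_{I_r}$ followed by $M_r-n_r$ zeros. Then
$$d(a^{(r)})=N_r+d(a_{I_r}).$$
Appending zeros does not change $\ell$, and it replaces $\Delta$ by a multiple of $\Delta$. So if $a^{(r)}$ reaches $e$, then $(a_{I_r},\mathbf m_{I_r})$ reaches $e$.

*Proof of Theorem 3.* We have $\sum_r d(a^{(r)})=N+D$. Apply Proposition B to each $a^{(r)}$, decrease the exponents if necessary, and apply Lemma 1. ∎

*Proof of Theorem 2.* Since $n-i^*=(n-i)\bmod k$,
$$N=\sum_{j=0}^{n-1}\Big\lfloor\frac{m-n+(j\bmod k)}k\Big\rfloor=\Big\lfloor\frac nk\Big\rfloor(m-n)+s\Big\lfloor\frac{m-n}k\Big\rfloor+\max\{0,s+t-k\}.$$
This equals the stated expression. In the two exceptional cases $N\ge p-1$, so Theorem 1 gives $|V|\ge p-1$.

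For the main assertion, Theorem 1 lets us assume that $n>k$, that $N\ge p-1$, and that exactly one block $I_r$ has $N_r>0$. Proposition B and Lemma 1 give $|V|\ge p$ unless $a^{(r)}$ is exceptional. Suppose it is, and write $n'=n_r$ and $m'=M_r$. Then $p$ is odd, $n'<m'\le p$, and $n'(m'-n')\ge p-1$.

We claim that the coefficients in the block satisfy one of the following:

* (i) $n'=2$, the two coefficients have sum zero, and $(p+3)/2\le m'\le p$;
* (ii) $n'=p-1$, $m'=p$, and the coefficients are $c,\dots,c,2c$ in some order.

Under (E1) with $c=0$, we have (i). Under (E1) with $c\neq0$, one of $c\pm u$ is zero and the other is $2c$. Then $m'=n'+1$, which forces (ii).

Under (E2), we have $d(a_{I_r})\le1$, and the condition at a zero entry reads $\sum_{i\in I_r}1/a_i=0$. As $n'<p$, the coefficients cannot all be equal. Hence $d(a_{I_r})=1$, so $n'=2$ and $p=2m'-3$. This gives (i) and proves the claim.

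For $k=1$, (i) and (ii) are the two exceptions in the theorem. Now let $k\ge2$. If $m=n$, then $N=0$. If $m\ge n+2$, then both $q_{n-k+1}$ and $q_{n-k+2}$ are positive. Both situations have been excluded, so $m=n+1$ and $m'=n'+1$. Now (i) forces $p=3$, where it is an instance of (ii). So (ii) holds.

Choose a variable outside the block, with coefficient $b$. If $b\ne2c$, exchange it with the block variable of coefficient $2c$. If $b=2c$, exchange it with a block variable of coefficient $c$. Relabelling variables together with their sets changes neither $V$ nor $N$. The new coefficients in the block are $(c,\dots,c,b)$ with $b\neq2c$, or $p-3$ copies of $c$ and two copies of $2c$. Neither satisfies (i) or (ii). The new vector $a^{(r)}$ is therefore not exceptional, and $|V|\ge p$.

Finally, (2) is trivial when $m<n$, since its right side is then at most zero. ∎

## References

1. N. Alon, *Combinatorial Nullstellensatz*, Combin. Probab. Comput. 8 (1999), 7–29.
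2. N. Alon, M. B. Nathanson and I. Z. Ruzsa, *The polynomial method and restricted sums of congruence classes*, J. Number Theory 56 (1996), 404–417.
3. J. A. Dias da Silva and Y. O. Hamidoune, *Cyclic spaces for Grassmann derivatives and additive theory*, Bull. London Math. Soc. 26 (1994), 140–146.
4. L. M. Fehér and J. Nagy, *Additive combinatorics using equivariant cohomology*, arXiv:1610.02539.
5. A. Gács, T. Héger, Z. L. Nagy and D. Pálvölgyi, *Permutations, hyperplanes and polynomials over finite fields*, Finite Fields Appl. 16 (2010), 301–314.
6. H. Pan and Z.-W. Sun, *A new extension of the Erdős–Heilbronn conjecture*, J. Combin. Theory Ser. A 116 (2009), 1374–1381.
7. Z.-W. Sun, *On value sets of polynomials over a field*, Finite Fields Appl. 14 (2008), 470–481.
8. Z.-W. Sun and L.-L. Zhao, *Linear extension of the Erdős–Heilbronn conjecture*, J. Combin. Theory Ser. A 119 (2012), 364–381.
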